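# The Number of Neurons Needed to Compute in Superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A neural network computes in superposition if it evaluates more features than it has neurons, relying on only $s$ of its $m$ features being active at once. For constant $s$, Adler and Shavit showed that a constant-depth network with bounded-precision weights needs $\Omega(\sqrt{m\log m})$ neurons to compute $m$ pairwise ANDs, and that $O(\sqrt m\log m)$ suffice. Their upper bound grows exponentially with the number of active features, while their lower bound does not grow with it.*

*We close the gap: the answer is $\Theta(\sqrt{m\log m})$ neurons and $\Theta(m\log m)$ parameters. We also determine the dependence on $s$ for networks that tolerate a small constant relative error in their arithmetic. With linear encoding and readout, such networks need $\tilde\Theta(\sqrt{ms}+s^2)$ neurons for every $s\le\sqrt m$. The $\tilde\Omega(\sqrt{ms})$ lower bound holds at any depth and under any encoding.*

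## 1 Introduction

**Background and motivation.** According to the superposition hypothesis [10], a trained network stores many sparse features as overlapping directions in its activation space. If only $O(1)$ features are active at once, then $n$ neurons can store exponentially many. But a network must also compute new features from old ones, and here the capacity is much smaller.

The standard test problem, called 2-AND, is to evaluate $m$ given ANDs of pairs of Boolean features, with both input and output in superposition [1, 13]. A second test problem is to permute the features.

**Two gaps.** For constant sparsity, Adler and Shavit [1] place the number of neurons between $\Omega(\sqrt{m\log m})$ and $O(\sqrt m\log m)$. They place the number of parameters between $\Omega(m\log m)$ and $O(m\log^2m)$. A September 2026 survey reports the same gap [23, Result 5.1].

The gap is much wider when more features are active. With $v$ active inputs, the construction of [1] loses a factor $O(v2^v\log m)$. Hänni et al. [13] emulate deep circuits with $s$ active features per layer in width $\tilde O(m^{2/3}s^2)$. The lower bound of [1] counts tasks, so it cannot detect any cost of having several features active together. (Throughout, a tilde hides powers of $\log m$, and $\log$ is binary.)

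**Our results.** We allow any $m$ gates of fan-in at most two that vanish on the all-zero input. At most $s\le\sqrt m$ inputs and at most $s$ outputs are active. Our networks are correct on every such input, and their weights lie in $\{-2,-1,0,1\}$.

1. For constant $s$, constant depth and $O(\sqrt{m\log m})$ neurons suffice. This matches both lower bounds of [1].
2. For all $s$ and any fixed $\varepsilon>0$, constant depth and $\tilde O(s^\varepsilon(\sqrt{ms}+s^2))$ neurons suffice. The networks can be chained, so this also improves the width $\tilde O(m^{2/3}s^2)$ for deep circuits of such gates.
3. Call a network *stable* if a small constant relative error in each term of each weighted sum cannot change its answer. The optimal size of stable networks with linear encoding and readout is $\tilde\Theta(\sqrt{ms}+s^2)$.

Thus $n$ stable neurons can compute about $n^2/s$ features, and no more, once $n$ exceeds $s^2$ by a polylogarithmic factor. The first two results do not involve stability. We do not prove the $\sqrt{ms}$ lower bound without it.

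**Roadmap.** Section 2 reviews earlier work, and Section 3 explains the main ideas. Section 4 fixes the model. Section 5 builds the networks, Section 6 proves the lower bounds, and Section 7 states what remains open.

## 2 Related Work

**Computation in superposition.** The constructions in [1, 13] use random feature directions and keep the interference small at every feature. We allow some neurons to be corrupted completely, and detect which ones they are. As in [1], we treat features read by many gates separately from the others. Our constant depth is larger than the two layers per circuit layer used in [13].

**Reading features.** Garg, Kleinberg and Peng [12] prove that linear readout needs dimension nearly quadratic in $s$. This is the source of our $s^2$ term, which we do not claim as new. Li et al. [22] find sharp dimension thresholds for reading gates from a Gaussian code. Each gate there has its own readout unit, which is not counted. We count every neuron that depends on the task.

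**Table lookup.** An unbounded fan-in circuit can look up one bit in a table of size $m$ with $O(\sqrt m)$ gates [8]. Fact-storing networks retrieve one value at a time with an optimal number of parameters [9, 11]. These results essentially cover permutations with one active feature. They do not address gates on pairs of features, or the cost of many simultaneous lookups.

For bounded fan-in, Uhlig [24] showed that many copies of a hardest function cost asymptotically no more than one. Our lower bound shows that this fails for unbounded fan-in (Section 6.5).

**Tools in the construction.** We use the superimposed code of Kautz and Singleton [17]. Collisions are detected by writing a string together with its complement, as in [20]. Writing data into cells chosen by sparse masks, and discarding the cells that collide, also appears in [4]. Serving requests in rounds from randomly placed copies follows Upfal and Wigderson [25] and is related to batch codes [16].

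**Tools in the lower bound.** We use Cohen's exponential estimator for sums [7], a sampling argument in the style of Clarkson [6], and fingerprints in the sense of Kleitman and Winston [18]. Data structures for Boolean matrix–vector products exploit zero entries in a related way [5, 19]. Our last counting step is an elementary form of list decoding for direct products [15]. We prove the versions that we need.

## 3 Overview

### 3.1 Letting Pages Collide

Write the description of the task on about $m/\rho$ *pages*, each listing about $\rho$ gates. A page needs only one neuron of its own, because its contents are stored in that neuron's outgoing weights. Receiving a page takes $O(\rho\log m)$ neurons. Balancing the two costs gives $\sqrt{m\log m}$.

Reading $s$ pages from $s$ copies of this table would cost a factor $s$. Instead, all requested pages write into $\tilde O(s)$ shared buckets at once. At least half of them arrive intact somewhere, and the rest try again. The cost is $\tilde O(m/\rho+s\rho)$, which balances at $\tilde O(\sqrt{ms})$.

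### 3.2 Deciding Which Pages to Read

A single feature may be read by almost all the gates, so we cannot fetch every gate that reads an active feature. However, fewer than $2m/\rho$ features are read by more than $\rho$ gates. We can afford one neuron for each of them, and these neurons narrow the choice to $O(s)$ pages.

### 3.3 Why the Factor $\sqrt s$ Is Necessary

Consider a circuit of $N$ NOR gates. A gate that outputs 1 certifies that all its inputs are 0. On any input, about $s$ such certificates account for all but $\tilde O(N^2/s)$ of the wires. Each of the other wires either is known to carry 0 or enters a gate whose value can be predicted.

A fraction $2^{-O(s)}$ of all inputs share the same certificates, so a circuit with $\tilde O(N^2/s)$ wires is correct on that fraction. Each input reveals the images of $s$ features, and therefore even this small fraction determines $\Omega(m\log m)$ bits of a permutation. Hence $N^2/s=\tilde\Omega(m)$. Stability lets us extend the argument to real weights and activations.

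## 4 Model and Assumptions

**Tasks.** A *task* is a map $F:\{0,1\}^m\to\{0,1\}^m$ with $F(0)=0$ in which each output, called a *gate*, reads at most two features. We identify a binary vector with its support. An input $y$ is *admissible* if $|y|\le s$ and $|F(y)|\le s$. We assume $1\le s\le\sqrt m$ and that $m$ is large.

Permutations are tasks. An instance of 2-AND with $m'$ distinct ANDs on at most $2m'$ inputs becomes a task after padding. If $v$ of its inputs are active, then at most $\binom v2$ outputs are, so constant sparsity in the sense of [1] means constant $s$.

**Networks.** A network is a directed acyclic graph of neurons. Each non-input neuron $j$ computes
$$a_j=\mathrm{ReLU}\Big(w_{j0}+\sum_i w_{ji}a_i\Big),$$
and some of these neurons are designated as outputs. The *size* is the number of neurons, including inputs.

If the inputs are nonnegative, copying values forward gives a multilayer perceptron of the same depth whose width is at most the size. This is the model of [1].

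**Interfaces.** An *interface* consists of an encoder $E$ and a decoder $D$, neither of which depends on the task. A network *computes* $F$ if, for every admissible $y$, the decoder maps the network's output on $E(y)$ to $F(y)$.

The interface is *linear* if:

- $E(y)=Cy$ for a matrix $C$;
- there are vectors $\varphi_i$ and thresholds $\theta_i$ such that $D(x)_i=1$ exactly when $\langle\varphi_i,x\rangle\ge\theta_i$;
- $D(Cy)=y$ whenever $|y|\le s$.

**Definition 1.** A *$\gamma$-perturbed run* leaves the inputs unchanged and gives the other neurons any values satisfying
$$a_j=\mathrm{ReLU}\Big(w_{j0}+\sum_iw_{ji}a_i+\zeta_j\Big),\qquad |\zeta_j|\le\gamma\Big(|w_{j0}|+\sum_i|w_{ji}a_i|\Big).$$
A network computes $F$ *$\gamma$-stably* if every $\gamma$-perturbed run on every admissible $y$ decodes to $F(y)$.

This is the usual worst-case error model for floating-point inner products [14]. It also covers rounding the weights with relative error $\gamma$.

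## 5 The Construction

Table 1 lists the parameters used in this section.

| Symbol | Meaning |
|---|---|
| $k=6s$ | length of a list |
| $b=\lceil\log m\rceil+5$ | number of bits in an index |
| $q$ | least power of two that is at least $8kb$ |
| $\rho$ | page size, a power of two with $1\le\rho\le\sqrt m$ |

*Table 1: Parameters.*

### 5.1 The Interface

For an index $i=(i_0,\dots,i_{b-1})\in\{0,1\}^b$, let $f_i(X)=\sum_ji_jX^j\in\mathbb F_q[X]$. Index $i$ *occupies* the $q$ *cells* $(t,f_i(t))\in\mathbb F_q^2$. Two distinct indices share fewer than $b$ cells. Since $kb\le q/8$, we have the following property.

> $(\ast)$ If $|S|\le k$ and $i\notin S$, then $i$ occupies a cell that no member of $S$ occupies.

Give each cell $2b$ coordinates $(t,v,j,\beta)$, where $0\le j<b$ and $\beta\in\{0,1\}$. Let $c_i$ be the 0/1 vector that is 1 at $(t,v,j,\beta)$ exactly when $f_i(t)=v$ and $i_j=\beta$. The dimension is $2q^2b=O(s^2\log^3m)$. Moreover,
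$$\langle c_i,c_i\rangle=qb,\qquad \langle c_i,c_{i'}\rangle\le b^2\quad(i\ne i').$$

Number the features $0,\dots,m-1$, and let $C$ have columns $c_0,\dots,c_{m-1}$. The decoder reports feature $i$ when $\langle c_i,x\rangle/(qb)\ge1/2$.

**Definition 2.** A vector $x$ *represents* a set $S$ of at most $k$ indices if it is at least $4/5$ on the support of $\sum_{i\in S}c_i$ and zero elsewhere.

The vector $Cy$ represents $y$. Its decoder score is at least 1 for active features and at most $1/8$ for inactive ones, so the interface is linear. For any vector that represents $y$ and has entries at most $6/5$, the corresponding bounds are $4/5$ and $3/20$. Such a vector also decodes to $y$.

### 5.2 Lists and Superpositions

We describe our networks as circuits of unbounded fan-in, in one of two modes.

- *Boolean mode* uses AND, OR and NOT. By keeping the negation of every gate, we can build all of them from NOR neurons $\mathrm{ReLU}(1-2\sum a_i)$.
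- *Counting mode* also allows gates that test $\sum a_i\ge\theta$ for an integer $\theta$. Such a gate equals $\mathrm{ReLU}(\sum a_i-\theta+1)-\mathrm{ReLU}(\sum a_i-\theta)$. The term $-\theta$ comes from weight $-1$ connections to a shared pool of constant neurons.

In both modes, conversion to a network changes size and depth by constant factors. All weights and biases lie in $\{-2,-1,0,1\}$.

Each input is read through a NOR neuron, so the circuit sees only which inputs are nonzero. Suppose $x$ represents $S$. By $(\ast)$, a fixed index $i$ lies in $S$ exactly when $x$ is nonzero on the whole support of $c_i$. This test takes **one AND gate**.

In Boolean mode, put $\sigma(M)=\log(2M)$ and $\delta=\log m$. In counting mode, fix $\alpha\in(0,1]$ and put $\sigma(M)=M^\alpha$ and $\delta=1$. Hidden constants may depend on $\alpha$.

A *register* is a bit string together with a validity bit. A *list* of a set consists of $k$ registers whose valid members contain each element of the set exactly once.

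**Lemma 1.** *Consider $M$ registers, $k\le M\le q^3$, each with $\ell\ge b$ bits that include a key of $O(b)$ bits. Each of the following operations takes $O(\sigma(M)M\ell)$ gates and depth $O(\delta)$.*

- ***Compact:*** *if the valid registers have at most $k$ distinct keys, produce a list of those keys.*
- ***Match:*** *the registers are divided into queries and records, and valid records with equal keys have equal data. Tell each valid query whether a valid record has its key, and give it that record's data.*

*Proof.* We first sort within these bounds. Comparing two keys and conditionally swapping their registers takes $O(\ell)$ gates and constant depth. In Boolean mode, use a sorting network with $O(M\log M)$ comparators and depth $O(\log M)$ [2].

In counting mode, $L$ registers can be sorted with $O(L^2\ell)$ gates in constant depth. Compare all pairs, breaking ties by position, test each register for each possible rank, and select. Columnsort [21] sorts $2g^3$ items in four rounds, each of which sorts fixed disjoint groups of at most $2g^2$ items. Padding and applying it recursively a constant number of times reduces the group size to $O(M^\alpha)$. This gives the stated cost.

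For Compact, sort by validity and key, and invalidate each register whose key repeats its predecessor's. Then sort the valid registers to the front and keep the first $k$.

For Match, append the original positions and sort by validity and key, with records before queries. Give each valid record a flag 1, and give every other register a zero flag and zero data. Let $\mu=2$ in Boolean mode and $\mu=\lceil M^\alpha\rceil$ in counting mode.

In step $t=0,\dots,\lceil\log_\mu M\rceil-1$, register $j$ ORs in the flag and data of each register $j-c\mu^t$, $0<c<\mu$, with the same validity and key. A step takes $O(\mu M\ell)$ gates and constant depth. Registers with equal validity and key are contiguous, so every valid query ends with its answer. Finally, sort by original position. ∎

Put $B=\sigma(q^3)q^2b^2$. This is $\tilde O(s^2)$ in Boolean mode and $\tilde O(s^{2+3\alpha})$ in counting mode.

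**Lemma 2.** *Each of the following operations takes depth $O(\delta)$.*

- ***Unpack:*** *turn a vector representing $S$ into a list of $S$, with $O(B)$ gates.*
- ***Gather:*** *given $M\le2^b$ registers of $O(b)$ bits, at most $k$ of them valid, list the valid contents with $O(Mb+B)$ gates. If the contents are constants and only the validity bits vary, $O(B)$ gates suffice.*
- ***Pack:*** *given $k$ registers of indices, possibly with repetitions, produce the 0/1 vector representing the set of valid indices, with $O(B)$ gates.*

*Proof.* Suppose that several strings are written into a cell. For each position $j$ and bit $\beta$, let a wire indicate whether some written string has $\beta$ in position $j$. Call the cell *clean* if exactly one of the two wires is on at every position. A cell is clean precisely when it is nonempty and all its strings are equal. That string can then be read from the wires.

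For Unpack, the nonzero pattern of the input consists of exactly these wires. By $(\ast)$, each member of $S$ is alone in some cell. Treat the $q^2$ cells as registers, valid when clean, and Compact.

For Gather, register number $i$, if valid, writes its contents into the cells occupied by $i$. First AND each content bit, and its negation, with the validity bit. Each cell wire is then one OR gate. If the contents are constants, each cell wire is directly an OR of validity bits. Finish as in Unpack.

For Pack, compute $f_i(t)$ for every register $i$ and every $t\in\mathbb F_q$. Each bit of $f_i(t)$ is a parity of bits of $i$, which takes $O(b)$ gates and depth $O(\delta)$. The total is $O(kqb\log q)=O(B)$. Form the $kqb$ records $(t,f_i(t),j,i_j)$, each valid when its register is. Match them against the $2q^2b$ coordinate names, and output the flags. ∎

### 5.3 Fetching Many Pages at Once

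**Lemma 3 (Fetch).** *Fix a table of $P\le2^b$ pages with $\ell\ge b$ bits each. Given $k$ registers of page numbers, a circuit can deliver the requested page to each valid register, using either:*

1. *$O(k(P+\ell))$ gates and constant depth; or*
2. *$O\big(r(P+\sigma(q^3)\lambda^2kb\ell+B)\big)$ gates and depth $O(r\delta)$, for any integer $2\le\lambda\le k$, where $r=\lfloor\log_\lambda k\rfloor+1$.*

*Proof.* For the first bound, give each register one AND gate per page number. Each bit to be delivered is an OR of some of these gates.

For the second, let $H=4\lambda b$ and $Q=12\lambda k$. Choose independent uniformly random maps $h_1,\dots,h_H$ from the pages to $[Q]$. Call a page $p\in A$ *blocked in $A$* if, under every $h_t$, it has the same value as another member of $A$. We claim that the maps can be fixed so that every set $A$ of at most $k$ pages has at most $|A|/\lambda$ blocked members.

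Fix $A$ of size $a\ge2$, order it, and put $u=\lceil a/(2\lambda)\rceil$. If more than $a/\lambda$ members are blocked, then under every map at least $u$ members repeat the value of an earlier member. For one map, this has probability at most
$$\binom au\Big(\frac aQ\Big)^u\le\Big(\frac{2e\lambda k}{Q}\Big)^u\le2^{-u}.$$
For all $H$ maps, the probability is at most $2^{-2ab}$. There are at most $2^{ab}$ sets of size $a$, and $\sum_{a\ge2}2^{-ab}<1$. This proves the claim.

The circuit runs $r$ rounds, each as follows.

1. Pack the page numbers of the registers not yet served. With one AND gate per page $p$, compute a bit $z_p$ that indicates whether $p$ is among them.
2. Each page with $z_p=1$ writes its number and contents into the $H$ buckets $(t,h_t(p))$, using two wires per position as in Lemma 2. Since the contents are constants, each wire is an OR of bits $z_p$.
3. Match the unserved registers against the clean buckets, using page numbers as keys.

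Every requested page that is not blocked is alone in some bucket, and so is delivered. After $r$ rounds, at most $k/\lambda^r<1$ distinct pages are outstanding. Each register takes the OR of what it received over the rounds.

The Match involves $HQ+k\le49\lambda^2kb\le q^3$ registers of $O(\ell)$ bits. Lemmas 1 and 2 now give the cost. ∎

### 5.4 Writing the Task on Pages

The *degree* of a feature is the number of gates of $F$ that read it. The degrees sum to at most $2m$. A feature is *heavy* if its degree exceeds $\rho$, and *light* otherwise. There are fewer than $2m/\rho$ heavy features.

**Light pages.** Group the light features greedily, closing a group when its total degree reaches $\rho$. This gives at most $2m/\rho+1$ groups, each of total degree below $2\rho$. Each group has one page, which lists the gates that read a feature in the group.

**Heavy pages.** Let $i$ be heavy. A gate that reads $i$ is *eager for $i$* if it reads no other heavy feature and outputs 1 when $i$ is the only active feature. Divide the eager gates of $i$ into pages of $\rho$ gates, with at most one shorter page. Do the same, separately, for the other gates that read $i$.

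There are at most $2m/\rho+2\cdot2m/\rho$ heavy pages, and hence at most $9m/\rho\le2^b$ pages in all. Each gate is on at most two pages. Its entry has $O(b)$ bits and gives its output index, the features it reads, and its truth table. Pad every page to $2\rho$ entries with gates that never fire.

Let $y^*$ be $y$ with all light features set to zero. A light page is *needed* if its group contains an active feature. A page of a heavy feature $i$ is *needed* if $y_i=1$ and some gate on the page fires on $y^*$.

**Lemma 4.** *For admissible $y$, every gate that fires on $y$ is on a needed page, and at most $6s$ pages are needed.*

*Proof.* A firing gate that reads an active light feature is on a needed light page. Any other firing gate also fires on $y^*$. Since $F(0)=0$, it reads an active heavy feature, and so it is on a needed page of that feature.

At most $s$ light pages are needed.

A needed non-eager page of $i$ contains a gate that fires on $y^*$. This gate reads a second heavy feature, since otherwise it would be eager. It therefore fires on $y$ as well. At most $s$ gates fire on $y$, so at most $2s$ such pages are needed.

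An eager gate of an active heavy feature either fires on $y$ or reads an active light feature. There are at most $s+s\rho$ such gates, and each is eager for only one feature. They fill at most $2s$ full pages and $s$ shorter ones. The total is at most $s+2s+3s$. ∎

### 5.5 Final Guarantees

**Algorithm 1.** The input is a vector representing an admissible $y$.

1. Unpack the list of active features. Also compute $y_i$ for every heavy $i$, with one AND gate each.
2. Find the needed light pages from a *directory*. Page $h$ of the directory gives the light page number, or the mark "heavy", for each of the features $h\rho,\dots,h\rho+\rho-1$. Fetch the directory page of each active feature, and select its entry using the low $\log\rho$ bits of the index.
3. Compute whether each heavy page is needed, and Gather the numbers of those that are. Compact them together with the numbers from Step 2.
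4. Fetch the needed pages.
5. For each of the $2\rho$ entry positions, Match the $2k$ feature indices in that position against the list of active features. Evaluate the corresponding gates.
6. Gather the output indices of the entries that fire, and Pack the resulting list.

**Theorem 1.** *Under the linear interface of Section 5.1, every task is computed by each of the following networks, with weights and biases in $\{-2,-1,0,1\}$.*

- *(a) For fixed $s$: a network of size $O(\sqrt{m\log m})$ and constant depth, whose output is exactly $CF(y)$.*
- *(b) For fixed $\varepsilon\in(0,1]$: a network of size $\tilde O(s^\varepsilon(\sqrt{ms}+s^2))$ and depth depending only on $\varepsilon$.*
- *(c) A $\frac15$-stable network of size $\tilde O(\sqrt{ms}+s^2)$ and depth $O(\log^2m)$.*

*In (b) and (c), the unperturbed output is $CF(y)$ with its entries capped at 1. Each network maps any vector representing an admissible $y$ to a vector representing $F(y)$.*

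*Proof.* By Lemma 4, the needed pages fit in a list. They are distinct, so at most $2s$ entries fire in Step 6. That step has $2k\rho\le12m\le2^b$ registers, so Gather applies. Again by Lemma 4, the list it produces is exactly $F(y)$.

Now count gates. Given $y_i=1$, the value on $y^*$ of a gate that reads $i$ is either a constant or a literal of one heavy feature. Step 3 therefore needs $O(1)$ gates per heavy page. The selections in Step 2 take $O(k\rho b)$ gates. Apart from the two Fetch operations, the algorithm has depth $O(\delta)$ and size
$$O\big(m/\rho+\sigma(3k)\,k\rho b+B\big).$$
Both tables have $O(m/\rho)$ pages of $O(\rho b)$ bits.

For (a), use counting mode with $\alpha=1$, the first version of Fetch, and $\rho=\Theta(\sqrt{m/b})$. Now $k$ is constant and $B$ is polylogarithmic, so the size is $O(m/\rho+\rho b)=O(\sqrt{mb})$. In Step 6, Pack each of the $k$ registers separately, and add the results in one further layer. The list has no repetitions, so the sum is $CF(y)$.

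For (b), use counting mode with $\alpha=\varepsilon/5$, the second version of Fetch with $\lambda=\lceil k^\alpha\rceil$, and $\rho=\Theta(\sqrt{m/s})$. Then $r\le1/\alpha+1$, and the size is $\tilde O(s^{5\alpha}(m/\rho+s\rho+s^2))$.

For (c), use Boolean mode with $\lambda=2$ and the same $\rho$. Now $r$, $\delta$ and $\sigma(q^3)$ are all $O(\log m)$, which gives the size and depth.

It remains to check stability in (c), where every non-input neuron is a NOR neuron. We claim that in a $\frac15$-perturbed run each such neuron is 0 when its Boolean value is false, and lies in $[4/5,6/5]$ when it is true. Proceed in topological order. If all inputs of the neuron are 0, the claim is immediate. Otherwise their sum $A$ is at least $4/5$, and the perturbed preactivation is at most
$$1-2A+\tfrac15(1+2A)\le\tfrac65-\tfrac{32}{25}<0.$$
The output thus represents $F(y)$ and has entries at most $6/5$, so it decodes correctly. ∎

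**Optimality for constant sparsity.** As a multilayer perceptron, the network in (a) has $O(m\log m)$ parameters of two bits each. Adler and Shavit [1] prove that permutations and 2-AND require $\Omega(m\log m)$ parameter bits, already with two active inputs. At constant depth and constant precision, this means $\Omega(\sqrt{m\log m})$ neurons. Both bounds are therefore tight.

**Deep circuits.** By the last sentence of Theorem 1, the networks compose. A sequence of $L$ tasks is computed with the same width and $L$ times the depth, on every input for which all $L+1$ feature vectors have at most $s$ ones.

## 6 A Matching Lower Bound

Call a network *in range* if its nonzero weights, biases and encoded input values have magnitudes in $[2^{-m},2^m]$. They may otherwise be arbitrary real numbers.

**Theorem 2.** *Let $m^{-1/4}\le\gamma\le1$, and fix any interface, linear or not. Suppose that every permutation of the $m$ features is computed $\gamma$-stably by a network in range of size at most $N$, of any depth. Then*
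$$N=\Omega\Big(\frac{\gamma\sqrt{ms}}{\log^{3/2}m}\Big).$$

The same bound holds for 2-AND when $s\ge2$. Keep one feature always active, and AND it with each of the others in permuted order.

### 6.1 Overview of the Proof

We use only inputs with exactly $s$ active features, which we call *$s$-sets*. The proof has three steps.

- **Claim 1.** A stable network can be replaced by one that takes maxima in place of sums and is correct on half of the $s$-sets (Lemma 5).
- **Claim 2.** This network can be pruned to $\tilde O(\gamma^{-2}(N+N^2/s))$ coefficients while staying correct on a $4^{-s}$ fraction of the $s$-sets (Lemma 7).
- **Claim 3.** A fixed map has that much agreement with only a $2^{-\Omega(m\log m)}$ fraction of all permutations (Lemma 8).

We may assume $N\le m$. Split each input into its positive and negative parts, and add a constant input 1 to carry the biases. All values are now nonnegative, and the errors permitted by Definition 1 are unchanged. There are at most $\nu=3N$ nodes, which we order topologically.

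### 6.2 From Sums to Maxima

Let $\eta=\gamma/4$, and define the grid $G=\{0\}\cup\{(1+\eta)^t:t\in\mathbb Z\}$. We call $t$ the *exponent* of $(1+\eta)^t$. Let $K=\Theta(\gamma^{-2}\log m)$ be odd, with a sufficiently large implied constant.

**Definition 3.** A *max-network* first rounds its inputs down to $G$. Each other node has two families of $K$ *rows*. A row $e$ has a constant $\tau_e\in G$ and a coefficient $u_{e,i}\in G$ for each earlier node $i$. Its value is
$$z_e=\max\big(\tau_e,\ \max_iu_{e,i}a_i\big).$$
The node's value is $(\ln2)\,\mathrm{ReLU}(z^+-z^-)$ rounded down to $G$, where $z^+$ and $z^-$ are the medians of its two families.

We set $u_{e,i}=0$ for all remaining nodes $i$. The number of rows is $R\le2\nu K\le m^2$.

**Lemma 5.** *For every permutation $\pi$, some max-network with at most $\nu$ nodes and all $\tau_e=0$ decodes to $\pi(S)$ on at least half of the $s$-sets $S$. Its nonzero coefficients, and its nonzero row values on all $s$-sets, have exponents of magnitude at most $m^3$.*

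*Proof.* Take the stable network for $\pi$, and write $w^\pm_{ji}=\max(\pm w_{ji},0)$. Draw independent exponential random variables $\xi_{e,i}$ of mean 1. For a row $e$ in the family $\pm$ of node $j$, let $u_{e,i}$ be $w^\pm_{ji}/\xi_{e,i}$ rounded down to $G$.

Fix $S$, and condition on the randomness of the nodes before $j$. Let $a_i$ be their values in the max-network, except that inputs keep their unrounded values. Put $W^\pm=\sum_iw^\pm_{ji}a_i$.

The minimum of independent exponentials is exponential, with the sum of their rates. Hence $\max_iw^\pm_{ji}a_i/\xi_{e,i}$ is distributed as $W^\pm/\xi$, where $\xi$ is exponential of mean 1. Both
$$\Pr\Big[\frac{\ln2}{\xi}>1+\eta\Big]=1-2^{-1/(1+\eta)}\quad\text{and}\quad\Pr\Big[\frac{\ln2}{\xi}<1-\eta\Big]=2^{-1/(1-\eta)}$$
are at most $\frac12-\Omega(\eta)$. By Hoeffding's inequality, $\ln2$ times the median of the $K$ unrounded maxima lies in $(1\pm\eta)W^\pm$, except with probability $m^{-2}$. With probability $1-o(1)$, this holds for both families at every node.

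Rounding the inputs, the coefficients and the result each loses a factor of at most $1+\eta$. On the event above, node $j$ therefore has value $\mathrm{ReLU}(V^+-V^-)$ with
$$(1-4\eta)W^\pm\le V^\pm\le(1+\eta)W^\pm.$$
The error in the preactivation is at most $\gamma(W^++W^-)$. These values form a $\gamma$-perturbed run of the original network, so they decode to $\pi(S)$.

There are at most $m^3$ variables $\xi_{e,i}$. With probability $1-o(1)$, all of them lie in $[m^{-4},m^4]$. By averaging, we can fix them in this interval so that at least half of the $s$-sets decode correctly.

Finally, two distinct grid values differ by at least $\eta/2$ times the larger one. Thus every nonzero row or node value is within a factor $2^{2m}$ of some nonzero earlier node value. All nonzero values and coefficients therefore lie in $[2^{-8m^2},2^{8m^2}]$. Their exponents have magnitude $O(m^2/\eta)\le m^3$. ∎

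### 6.3 A Few Rows Make the Network Sparse

Fix the max-network of Lemma 5 and an input. Put $\kappa_{e,i}=z_e/u_{e,i}$, with $\kappa_{e,i}=\infty$ if $u_{e,i}=0$. Then $a_i\le\kappa_{e,i}$.

A set $\Phi$ of rows gives each node a *cap*
$$U_i=\min_{e\in\Phi}\kappa_{e,i}\ge a_i,$$
where an empty minimum is $\infty$. A row $e$ *undercuts* node $i$ if $\kappa_{e,i}<U_i$.

**Lemma 6.** *For every input and every integer $d\ge1$, there is a set $\Phi$ of at most $(2\nu/d)(1+\log R)$ rows under whose caps no row undercuts more than $d$ nodes.*

*Proof.* Start with $\Phi$ empty. Call a row *bad* if it undercuts more than $d$ nodes. Enlarging $\Phi$ only lowers the caps, so it creates no bad rows.

While bad rows remain, add $g=\lfloor2\nu/d\rfloor$ independent uniform samples from them to $\Phi$. Consider one further independent sample $e$ from the same set. After the update, $e$ undercuts $i$ only if $\kappa_{e,i}$ is the strict minimum among the $g+1$ samples. By symmetry, this has probability at most $1/(g+1)$.

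So $e$ undercuts at most $\nu/(g+1)<d/2$ nodes in expectation. By Markov's inequality, it stays bad with probability less than $1/2$. Some choice of the $g$ rows therefore leaves fewer than half of the bad rows. After at most $1+\log R$ such choices, none remain. ∎

**Lemma 7.** *Let $d=\lceil36\nu\log^2m/s\rceil$. For every permutation $\pi$, some max-network with at most $\nu$ nodes and at most $d$ nonzero coefficients per row decodes to $\pi(S)$ on at least a $4^{-s}$ fraction of the $s$-sets. Its nonzero coefficients and constants have exponents of magnitude at most $3m^3$.*

*Proof.* For each $s$-set, choose $\Phi$ as in Lemma 6. Call the collection of pairs $(e,z_e)$, $e\in\Phi$, its *fingerprint*. There are fewer than $m^6$ possible pairs, and $|\Phi|\le(6\nu/d)\log m$. The number of fingerprints is therefore at most
$$2^{36\nu\log^2m/d}\le2^s.$$
Hence a family $\mathcal A$ containing at least a $2^{-s-1}\ge4^{-s}$ fraction of the $s$-sets is decoded correctly and has a common fingerprint. In particular, the caps are the same throughout $\mathcal A$.

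For each row $e$, order the nodes with $u_{e,i}>0$ by decreasing $u_{e,i}U_i$. Let $I_e$ consist of the first $d$ of them, or all of them if there are fewer. Let $\tau_e$ be the next value of $u_{e,i}U_i$ in this order, or 0 if there is none.

Consider an input in $\mathcal A$. At most $d$ of these nodes satisfy $u_{e,i}U_i>z_e$, so $\tau_e\le z_e$. Each omitted node satisfies $u_{e,i}a_i\le u_{e,i}U_i\le\tau_e$. Consequently,
$$z_e=\max\big(\tau_e,\ \max_{i\in I_e}u_{e,i}a_i\big).$$
Keep only the coefficients in $I_e$, and give row $e$ the constant $\tau_e$. By induction over the nodes, no value changes on $\mathcal A$.

Each $\tau_e$ is finite. It is either 0 or of the form $u_{e,i}z_{e'}/u_{e',i}$, so it lies in $G$ and satisfies the exponent bound. ∎

### 6.4 Counting Permutations

**Lemma 8.** *Let $\Gamma$ be any map from $s$-sets to sets of features. The fraction of permutations $\pi$ for which $\Gamma(S)=\pi(S)$ holds on at least a $4^{-s}$ fraction of the $s$-sets is $2^{-\Omega(m\log m)}$.*

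*Proof.* Let $p$ be this fraction of permutations. Put $h=\lfloor m/(512s)\rfloor$ and $L=hs=\Theta(m)$. Draw a uniform permutation $\pi$ and independent uniform $s$-sets $S_1,\dots,S_h$. Let $\mathcal E$ be the event that $\Gamma(S_j)=\pi(S_j)$ for all $j$ and that $|\bigcup_jS_j|\ge L/2$.

Reveal the sets one element at a time. Each element repeats an earlier one with conditional probability at most $L/(m-s)\le1/256$. The union is therefore smaller than $L/2$ with probability at most $2^L256^{-L/2}=8^{-L}$. Conditioning on $\pi$ gives
$$\Pr[\mathcal E]\ge p\,(4^{-L}-8^{-L})\ge p\,4^{-L}/2.$$

Now condition on the sets instead. The event $\mathcal E$ requires $\pi$ to send each element of their union into a prescribed set of size $s$. Thus
$$\Pr[\mathcal E]\le\Big(\frac{s}{m-L}\Big)^{L/2}\le\Big(\frac2{\sqrt m}\Big)^{L/2}.$$
It follows that $p\le2(32/\sqrt m)^{L/2}$. ∎

*Proof of Theorem 2.* Each max-network from Lemma 7 can be described with $O(NKd\log m)$ bits, including its list of outputs. Together with the fixed interface, the description determines a map $\Gamma$. Every permutation has such a description, and by Lemma 8 one description serves only a $2^{-\Omega(m\log m)}$ fraction of them. Hence $NKd=\Omega(m)$, that is,
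$$\frac{N\log m}{\gamma^2}\Big(1+\frac{N\log^2m}{s}\Big)=\Omega(m).$$
So either $N=\Omega(\gamma\sqrt{ms}/\log^{3/2}m)$ or $N=\Omega(\gamma^2m/\log m)$. The second bound implies the first, because $\gamma m\ge m^{3/4}\ge\sqrt{ms}$. ∎

### 6.5 The Optimal Size

For completeness, we prove a form of the quadratic readout bound of [12] that covers all $s\le\sqrt m$. The argument is the standard comparison of rank and trace [3].

**Lemma 9.** *Every linear interface has dimension $n\ge(s-1)^2/3$.*

*Proof.* Assume $s\ge2$. Let $A_{ij}$ be the inner product of $\varphi_i$ with column $j$ of $C$, so that $A$ has rank at most $n$.

Fix $i$. Let $J$ index the $s-1$ off-diagonal entries of largest magnitude in row $i$, and split it by sign into $J^+$ and $J^-$. Feature $i$ is absent from the input $J^+$ and present in the input $J^-\cup\{i\}$. Therefore
$$\sum_{j\in J^+}A_{ij}<\theta_i\le A_{ii}+\sum_{j\in J^-}A_{ij},$$
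which gives $A_{ii}>\sum_{j\in J}|A_{ij}|$.

Rescale the rows so that $A_{ii}=1$. Off-diagonal entries outside $J$ have magnitude at most $1/(s-1)$. Each row thus has squared norm at most $2+m/(s-1)^2\le3m/(s-1)^2$. Finally,
$$m^2=(\operatorname{tr}A)^2\le n\|A\|_F^2\le\frac{3nm^2}{(s-1)^2}.\qquad∎$$

**Theorem 3.** *Fix $0<\gamma\le1/5$, and let $1\le s\le\sqrt m$. The least $N$ such that, under some linear interface, every task is computed $\gamma$-stably by a network in range of size at most $N$ is*
$$\tilde\Theta\big(\sqrt{ms}+s^2\big).$$

*Proof.* The upper bound is Theorem 1(c). Theorem 2 gives the first term of the lower bound. Lemma 9 gives the second, since input neurons count toward the size. ∎

**A consequence for Boolean circuits.** Let $s\le m^{1/3}$. Evaluating a worst-case permutation of $[m]$ at $s$ points, given in binary, takes $\tilde\Theta(\sqrt{ms})$ unbounded fan-in AND, OR and NOT gates.

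For the upper bound, store the permutation as the directory in Step 2 of Algorithm 1, with the parameters of Theorem 1(c). For the lower bound, convert the circuit to NOR neurons, which are stable. Then apply Theorem 2 to the interface that writes and reads binary lists. The $O(s\log m)$ input neurons are negligible in this range.

## 7 Conclusions

Computing $m$ features in superposition at constant sparsity takes $\Theta(\sqrt{m\log m})$ neurons and $\Theta(m\log m)$ bounded-precision parameters. With $s$ active features, stable networks with a linear interface take $\tilde\Theta(\sqrt{ms}+s^2)$ neurons. These are statements about capacity. Our hidden layers manipulate explicit indices, and we do not claim that training finds them.

Without stability, the size in Theorem 1(c) is still optimal up to logarithmic factors in two ranges. One is polylogarithmic $s$ with bounded-precision weights, by [1]. The other is $s\ge m^{1/3}$ with a linear interface, by Lemma 9. Whether precise cancellation can beat $\sqrt{ms}$ between these ranges remains open, as do the exact logarithmic factors for growing $s$.
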